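\documentclass{article}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator\Res{Res}
\DeclareMathOperator\supp{supp}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\LD}{\mathcal{LD}}
\newcommand{\scrS}{\mathscr{S}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Limits of Compact Subgroups via Simple Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Rosendal asked whether the $n$-tuples of a totally disconnected locally compact group that lie in a common compact subgroup form a closed set. Equivalently, is local ellipticity preserved by Chabauty limits? We reduce the question to compact extensions of compactly generated simple groups, and answer it affirmatively for every group whose simple factors are locally decomposable or act geometrically on a locally finite CAT(0) complex. The main step is a fixed point theorem for finitely generated groups of periodic elements. The general case remains open.
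\end{abstract}

\section{Introduction}

An element of a totally disconnected locally compact (t.d.l.c.) group $G$ is \emph{periodic} if it lies in a compact subgroup. One of the first applications of the scale and tidy subgroups \cite{Wil94} was Willis' proof of Hofmann's conjecture that the periodic elements form a closed set \cite{Wil95}. Connected groups behave differently: a translation of the plane is a limit of rotations.

\vspace{0.2cm}
For $n\in\bbN$, let $P_{n}(G)\subseteq G^{n}$ be the set of tuples whose entries lie in a common compact subgroup. Rosendal asked whether $P_{n}(G)$ is always closed. The question is Problem 1.3 in the list of Caprace and Monod \cite{CM18}. For t.d.l.c. groups it is equivalent to their Problem 1.2, which asks whether the closed locally elliptic subgroups form a closed subset of the Chabauty space. The answer is positive for $n=1$ by Willis' theorem, and for the Neretin groups by work of Le Boudec and Wesolek \cite[Corollary 3.6]{LBW19}. The parallel problem for amenable subgroups is studied in \cite{CM14} and \cite{Wes17}.

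The difficulty for $n\ge 2$ is that a tuple need not have a common tidy subgroup. A finitely generated group may normalize no compact open subgroup even though each of its elements normalizes one \cite{BM03}. What remains available is a compact open subgroup that minimizes the valency of the associated coset graph. We use such a subgroup to move the problem into a simple group, and then study the dynamics of that simple group.

\vspace{0.2cm}
Let $\scrS$ denote the class of non-discrete, compactly generated, topologically simple t.d.l.c. groups. We call $S\in\scrS$ a \emph{simple factor} of $G$ if $S\cong M/K$, where $K\le M$ are closed normal subgroups of a compactly generated open subgroup $O\le G$ and $O/M$ is compact. Our main result is the following, see Theorem \ref{thm:main}.

\begin{theorem*}
Let $G$ be a t.d.l.c. group. Suppose that every simple factor $S$ of $G$ has one of the following properties.
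\begin{enumerate}[(i)]
 \item Some compact open subgroup of $S$ is the direct product of two infinite closed subgroups.
 \item The group $S$ acts properly and cocompactly on a proper CAT(0) space, with open pointwise stabilizers of bounded sets.
\end{enumerate}
Then $P_{n}(G)$ is closed for all $n\in\bbN$, and every Chabauty limit of closed locally elliptic subgroups of $G$ is locally elliptic.
\end{theorem*}

Groups in $\scrS$ that satisfy (i) are called \emph{locally decomposable}. They include the Neretin groups and Smith's continuum of simple groups \cite{Smi17}. Property (ii) holds for simple algebraic groups over non-archimedean local fields, for complete Kac--Moody groups over finite fields and for closed cocompact automorphism groups of locally finite trees. The theorem applies in particular to all elementary groups and to all $p$-adic Lie groups.

We do not answer Rosendal's question in full. Theorem \ref{thm:reduction} shows that any counterexample yields one that is a compact extension of a group in $\scrS$, and we leave open the case in which this group has neither of the two properties.

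Case (i) rests on a result of Burnside type, see Theorem \ref{thm:fixed}. Here $\Res_{S}(H)$ is the intersection of all open subgroups of $S$ that are normalized by $H$.

\begin{theorem*}
Let a t.d.l.c. group $L$ act continuously on a compact totally disconnected space $\Omega$, and let $S\unlhd L$ be a closed subgroup whose action is locally decomposable. If $H\le L$ is finitely generated and consists of periodic elements, then $\Res_{S}(H)$ fixes every minimal $H$-set in $\Omega$ pointwise.
\end{theorem*}

This also yields a positive answer to Rosendal's question for all groups with a locally decomposable action in which open subgroups have open orbits, see Theorem \ref{thm:branch}. The Neretin groups are a special case.

\subsection{Structure}
Section \ref{sec:preliminaries} fixes terminology and states the results that we quote. The reduction to simple factors is carried out in Section \ref{sec:reduction}. Sections \ref{sec:decomposable} and \ref{sec:cat0} deal with locally decomposable actions and CAT(0) spaces respectively, and are independent of each other. In Section \ref{sec:main} we assemble the main theorem and explain what stands in the way of a complete answer.

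\section{Preliminaries}\label{sec:preliminaries}

All groups and spaces are Hausdorff. When a group $S$ acts on a set containing $Y$, we write $S_{(Y)}$ for the pointwise stabilizer of $Y$. We often use that if $S$ is a closed normal subgroup of a t.d.l.c. group $L$, then every compact open subgroup $V$ of $S$ has open normalizer in $L$. Consequently, every compact subgroup of $L$ normalizes an open subgroup of $V$.

\subsection{Approximately Compact Subgroups}
Let $G$ be a t.d.l.c. group. We call a subgroup $H\le G$ \emph{approximately compact} if it is generated, as an abstract group, by the entries of a tuple in $\overline{P_{n}(G)}$ for some $n\in\bbN$. Rosendal's question asks whether all such subgroups are relatively compact.

\begin{theorem}[{\cite{Wil95}}]\label{thm:willis}
For every t.d.l.c. group $G$ the set $P_{1}(G)$ is closed.
\end{theorem}

\begin{lemma}\label{lem:basic}
Let $G$ be a t.d.l.c. group and $H\le G$ approximately compact.
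\begin{enumerate}[(i)]
 \item Finitely generated subgroups of $H$ are approximately compact, and all elements of $H$ are periodic.
 \item The group $H$ is approximately compact in every open subgroup containing it. Its image under a continuous homomorphism to a t.d.l.c. group is approximately compact.
 \item If $H$ normalizes an open subgroup $O\le G$, then $[OH:O]$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Any $m$ words in $n$ letters define a continuous map $G^{n}\to G^{m}$ which sends $P_{n}(G)$ into $P_{m}(G)$. Together with Theorem \ref{thm:willis} this gives (i). For (ii), note that $P_{n}(O)=P_{n}(G)\cap O^{n}$ for an open subgroup $O$, and that continuous homomorphisms preserve compactness. For (iii), apply (ii) to $OH$ and then to the discrete group $OH/O$, in which approximately compact subgroups are finite.
\end{proof}

\subsection{Simple Groups}
Simple factors are produced by the following special case of a theorem of Caprace and Monod.

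\begin{theorem}[{\cite[Theorem A]{CM11}}]\label{thm:cm}
Let $E$ be a compactly generated, non-compact t.d.l.c. group with no infinite discrete quotient. Then $E$ has a closed cocompact normal subgroup $M$ with no non-trivial discrete quotient, such that the set of closed subgroups $K\unlhd M$ with $M/K$ non-compact and topologically simple is finite and non-empty.
\end{theorem}

The quotients $M/K$ in this theorem are compactly generated and non-discrete, so they belong to $\scrS$. We also need part of the local structure theory of Caprace, Reid and Willis. For a compact subgroup $K$, let $[K]$ denote its commensurability class. These classes are ordered by inclusion up to finite index.

\begin{theorem}[{\cite{CRW17a}, \cite[Theorems A and J]{CRW17b}}]\label{thm:crw}
Let $S\in\scrS$.
\begin{enumerate}[(i)]
 \item No non-trivial element of $S$ has open centralizer.
 \item The classes of closed direct factors of compact open subgroups of $S$ form a Boolean algebra $\LD(S)$. If $K\times K'$ is compact and open, then $[K']$ is the complement of $[K]$.
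 \item The action of $S$ on the Stone space of $\LD(S)$ is minimal.
\end{enumerate}
\end{theorem}

In \cite{CRW17b}, part (iii) is proved for the Stone space of the centralizer lattice, of which the Stone space of $\LD(S)$ is a quotient.

\subsection{Locally Decomposable Actions}
Let a t.d.l.c. group $S$ act continuously on a non-empty compact totally disconnected space $\Omega$. For $g\in S$, set $\supp(g):=\{\xi\in\Omega\mid g\xi\neq\xi\}$. For $U\le S$ and a clopen set $A\subseteq\Omega$ with complement $A^{c}$, set
\begin{displaymath}
 U_{A}:=\{u\in U\mid\supp(u)\subseteq A\}.
\end{displaymath}
The action is \emph{locally decomposable} if it is faithful and $U_{A}U_{A^{c}}$ is open in $S$ for every compact open $U\le S$ and every clopen $A\subseteq\Omega$.

By a \emph{partition} we mean a finite partition of $\Omega$ into clopen sets. If the action is locally decomposable and $\calP$ is a partition, then
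\begin{displaymath}
 U_{\calP}:=\prod_{A\in\calP}U_{A}=\bigcap_{A\in\calP}U_{A}U_{A^{c}}
\end{displaymath}
is open in $S$. Indeed, an element of the intersection agrees on each $A\in\calP$ with an element of $U_{A}$, and is the product of these by faithfulness.

Clopen sets have open stabilizers, and hence finite orbits under compact subgroups. A \emph{minimal $H$-set} is a minimal non-empty closed $H$-invariant set. Every non-empty closed $H$-invariant subset of $\Omega$ contains one.

\section{Reduction to Simple Factors}\label{sec:reduction}

Call a subgroup $H$ of a t.d.l.c. group $E$ \emph{ample} in $E$ if every open subgroup of $E$ that is normalized by $H$ has finite index. We first find an open subgroup in which a given approximately compact group is ample, and then pass this property on to a simple factor.

\subsection{Minimizing Subgroups}
The open subgroup $E$ below is a reduced envelope of $H$ in the sense of Reid, who proved that such envelopes exist \cite{Rei20}. We give a short argument using an analogue of Willis' minimizing subgroups.

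\begin{lemma}\label{lem:envelope}
Let $G$ be a t.d.l.c. group and $H\le G$ approximately compact. Then $H$ is ample in some compactly generated open subgroup $E\le G$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a finite symmetric generating set of $H$. Choose a compact open subgroup $U\le G$ that minimizes
\begin{displaymath}
 \sum_{s\in\Sigma}[U:U\cap sUs^{-1}],
\end{displaymath}
and set $E:=\langle U,H\rangle$. The term corresponding to $s$ is the size of the $U$-orbit of the vertex $sU$ in the coset graph on $E/U$.

Let $O\le E$ be open and contain $H$, and put $U':=U\cap O$. For $s\in\Sigma$ we have $U'\cap sU's^{-1}=U'\cap sUs^{-1}$, because $s\in O$. So the term for $U'$ corresponding to $s$ is the size of the $U'$-orbit of the same vertex $sU$. By minimality the two orbits agree, that is, $UsU=U'sU\subseteq OU$. Therefore $OU$ is invariant under right multiplication by $U$ and by $\Sigma$. We conclude that $E=OU$, so $[E:O]=[U:U']$ is finite.

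If $O\le E$ is open and merely normalized by $H$, then $[E:OH]$ is finite by the above and $[OH:O]$ is finite by Lemma \ref{lem:basic}.
\end{proof}

\subsection{Cocompact Normal Subgroups}
The group $H$ need not meet the subgroup $M$ of Theorem \ref{thm:cm}. The next lemma lets us work with its action by conjugation instead.

\begin{lemma}\label{lem:descent}
Let $L$ be a t.d.l.c. group, $S\unlhd L$ closed and cocompact, and $H\le L$ finitely generated. Let $R$ be an open subgroup of $S$ normalized by $H$. Then $H$ normalizes an open subgroup $O$ of $L$ with $O\cap S\le R$.
\end{lemma}

\begin{proof}
Choose $U\le L$ compact open with $V_{0}:=U\cap S\le R$. Shrinking $R$, we may assume that it is generated by the conjugates $hV_{0}h^{-1}$ $(h\in H)$. Let $\Sigma$ be a finite symmetric generating set of $H$. The set
\begin{displaymath}
 \{u\in U\mid sus^{-1}\in RU\text{ for all }s\in\Sigma\}
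\end{displaymath}
is open and contains $V_{0}$. As $L/S$ is profinite, $V_{0}$ is the intersection of the groups $U\cap N$, where $N$ runs over the open normal subgroups of $L$ containing $S$. By compactness, the displayed set contains $V:=U\cap N$ for one such $N$. Since $R\le N$, we get $sVs^{-1}\subseteq RU\cap N=RV$ for all $s\in\Sigma$. Induction on word length gives $hVh^{-1}\subseteq RV$ for all $h\in H$, and therefore also $V\subseteq R\,hVh^{-1}$.

Now let $v\in V$ and $h\in H$, and write $v=r\,hv'h^{-1}$ with $r\in R$ and $v'\in V$. As $V_{0}\unlhd V$, we have
\begin{displaymath}
 v(hV_{0}h^{-1})v^{-1}=r(hV_{0}h^{-1})r^{-1}\le R.
\end{displaymath}
So $V$ normalizes $R$. Thus $O:=RV$ is an open subgroup of $L$. It is normalized by $H$ and satisfies $O\cap S=RV_{0}=R$.
\end{proof}

\begin{theorem}\label{thm:reduction}
Let $G$ be a t.d.l.c. group such that $P_{n}(G)$ is not closed for some $n\in\bbN$. Then there are a t.d.l.c. group $L$, a closed cocompact subgroup $S\unlhd L$ and an approximately compact subgroup $H\le L$ such that
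\begin{enumerate}[(i)]
 \item $S$ is a simple factor of $G$, and
 \item $H$ normalizes no proper open subgroup of $S$.
\end{enumerate}
In particular, $H$ is not relatively compact in $L$.
\end{theorem}

\begin{proof}
Let $H_{1}\le G$ be approximately compact but not relatively compact. By Lemma \ref{lem:envelope}, it is ample in a compactly generated open subgroup $E$. Then $E$ is non-compact and has no infinite discrete quotient. Let $M$ be as in Theorem \ref{thm:cm}, and let $K$ be one of the finitely many subgroups of $M$ described there. Since $E$ permutes these subgroups, the closed subgroup $O:=N_{E}(K)$ has finite index in $E$. It is therefore open and compactly generated, and it contains $M$. Set $L:=O/K$ and $S:=M/K$. Then (i) holds.

The group $H_{2}:=H_{1}\cap O$ has finite index in $H_{1}$, so it is finitely generated. It is approximately compact in $O$ by Lemma \ref{lem:basic}. An open subgroup of $O$ normalized by $H_{2}$ has finitely many $H_{1}$-conjugates. Their intersection is open and normalized by $H_{1}$, hence of finite index. So $H_{2}$ is ample in $O$, and its image $H$ in $L$ is both ample and approximately compact.

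Let $R\le S$ be open and normalized by $H$. By Lemma \ref{lem:descent} and ampleness, $R$ has finite index in $S$. Since $S$ is infinite and topologically simple, $R=S$. This proves (ii). Finally, a relatively compact subgroup of $L$ normalizes a compact open subgroup of the non-compact group $S$.
\end{proof}

\section{A Fixed Point Theorem for Periodic Groups}\label{sec:decomposable}

Throughout this section, $L$ is a t.d.l.c. group acting continuously on a non-empty compact totally disconnected space $\Omega$, and $S\unlhd L$ is a closed subgroup whose action is locally decomposable. We let $H\le L$ be generated by a finite symmetric set $\Sigma$ and assume that all elements of $H$ are periodic.

\subsection{The Space of Embeddings}
Let $Y\subseteq\Omega$ be non-empty, closed and $H$-invariant. Consider the coset space $X:=S/S_{(Y)}$ with the quotient topology. We identify the coset $gS_{(Y)}$ with the restriction $g|_{Y}:Y\to\Omega$, and write $\iota_{0}\in X$ for the inclusion. The evaluation map $X\times Y\to\Omega$ is continuous. The group $H$ acts on $X$ by the homeomorphisms
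\begin{displaymath}
 h\ast\iota:=h\circ\iota\circ h^{-1}|_{Y},
\end{displaymath}
which fix $\iota_{0}$ and satisfy $h\ast(g\iota)=(hgh^{-1})(h\ast\iota)$ for $g\in S$. Given a compact open subgroup $V\le S$, the set $V\iota_{0}$ is compact and open in $X$. Define
\begin{displaymath}
 C(V):=\{\iota\in X\mid h\ast\iota\in V\iota_{0}\text{ for all }h\in H\}.
\end{displaymath}
We say that $V$ is \emph{stable} for $Y$ if $V_{\calP}\,C(V)\subseteq C(V)$ for some partition $\calP$.

\begin{lemma}\label{lem:criterion}
If there are arbitrarily small compact open subgroups of $S$ which are stable for $Y$, then $\Res_{S}(H)$ fixes $Y$ pointwise.
\end{lemma}

\begin{proof}
Let $V$ be stable and let $R$ be the setwise stabilizer of $C(V)$ in $S$. Then $R$ contains some $V_{\calP}$, so it is open. It is normalized by $H$ because $C(V)$ is $H$-invariant. Since $\iota_{0}\in C(V)\subseteq V\iota_{0}$, we obtain $\Res_{S}(H)\le R\subseteq VS_{(Y)}$. As $S_{(Y)}$ is closed, it is the intersection of these sets $VS_{(Y)}$.
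\end{proof}

We verify this condition for infinite minimal sets and for fixed points separately. In both cases the point is that $H$ cannot enlarge a small support.

\subsection{Infinite Minimal Sets}

\begin{lemma}\label{lem:incompressible}
Let $Y$ be an infinite minimal $H$-set and $D\subseteq Y$ non-empty and relatively open. Then there is a partition of $\Omega$ none of whose parts contains an $H$-translate of $D$.
\end{lemma}

\begin{proof}
We may assume that $D=Y\cap A_{0}$ with $A_{0}$ clopen. An infinite compact minimal set has no isolated points. So there is a clopen set $A_{1}\subseteq A_{0}$ with $\emptyset\neq Y\cap A_{1}\subsetneq D$. By minimality, finitely many translates $h_{1}A_{1},\ldots,h_{k}A_{1}$ $(h_{i}\in H)$ cover $Y$. Let $\calP$ be the partition that they generate.

Suppose that $hD$ lies in a part of $\calP$. This part meets $Y$, so it lies in some $h_{i}A_{1}$. Then $g:=h_{i}^{-1}h$ satisfies $gD\subsetneq D$, and hence $g^{m}D\subsetneq D$ for all $m\in\bbN$. But $g$ is periodic, so some positive power of $g$ stabilizes $A_{0}$ and therefore $D$. This is a contradiction.
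\end{proof}

\begin{proposition}\label{prop:infinite}
Let $Y$ be an infinite minimal $H$-set. Then every compact open subgroup $V\le S$ is stable for $Y$.
\end{proposition}

\begin{proof}
Consider the compact set
\begin{displaymath}
 Z:=\Big(\bigcup_{s\in\Sigma}s\ast(V\iota_{0})\Big)\setminus V\iota_{0}.
\end{displaymath}
The two maps in a pair $(\kappa,\kappa')\in V\iota_{0}\times Z$ differ at some point of $Y$. By continuity of evaluation, this point has a neighbourhood in $Y$ on which all pairs near $(\kappa,\kappa')$ differ everywhere. By compactness there are thus non-empty relatively open sets $D_{1},\ldots,D_{m}\subseteq Y$ such that every pair in $V\iota_{0}\times Z$ differs at all points of some $D_{j}$. By Lemma \ref{lem:incompressible} there is a partition $\calP$ no part of which contains an $H$-translate of any $D_{j}$. This property passes to refinements, so we may assume that $V$ permutes the parts of $\calP$.

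Let $\iota\in C(V)$, $A\in\calP$ and $v\in V_{A}$. It suffices to show that $\iota':=v\iota$ lies in $C(V)$. Write $\iota=u|_{Y}$ with $u\in V$. Then $\iota$ and $\iota'$ agree outside the part $u^{-1}A\in\calP$. Suppose that $\iota'\notin C(V)$, and let $h\in H$ be of minimal word length with $h\ast\iota'\notin V\iota_{0}$. Since $\iota'\in V\iota_{0}$, we have $h\neq 1$, and so $h\ast\iota'\in Z$. On the other hand, $h\ast\iota\in V\iota_{0}$. Hence $h\ast\iota$ and $h\ast\iota'$ differ at all points of some $D_{j}$. This means that $h^{-1}D_{j}\subseteq u^{-1}A$, contrary to the choice of $\calP$.
\end{proof}

\subsection{Fixed Points}
Lemma \ref{lem:incompressible} is false when $Y$ is a single point $\eta$. In this case we measure supports in the orbit of $\eta$ under a compact open subgroup. We identify $X$ with the set $S\eta$, so that $h\ast\xi=h\xi$.

\begin{proposition}\label{prop:point}
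Suppose that $H$ fixes $\eta\in\Omega$. Then every compact open subgroup $U\le S$ contains an open subgroup which is stable for $\{\eta\}$.
\end{proposition}

\begin{proof}
Set $\Delta:=U\eta$. If $\Delta$ is finite, then the stabilizer $V$ of $\eta$ in $U$ is open, and it is stable because $C(V)=\{\eta\}$. Assume that $\Delta$ is infinite. The $U$-invariant Radon probability measure $\lambda$ on $\Delta$ then has full support and no atoms. Put
\begin{displaymath}
 W:=U\cap\bigcap_{s\in\Sigma}s^{-1}Us.
\end{displaymath}

Let $s\in\Sigma$. We have $sW\eta=sWs^{-1}\eta\subseteq\Delta$, and we claim that
\begin{equation}\label{eq:measure}
 \lambda(sB)=\lambda(B)\quad\text{for all Borel sets }B\subseteq W\eta.
\end{equation}
Both sides define $W$-invariant Radon measures on $W\eta$, so they are proportional. Since $s$ is periodic, it normalizes an open subgroup $W'\le W$. The set $W'\eta$ is $s$-invariant and has positive measure, which proves \eqref{eq:measure}.

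The group $W$ is open in $U$ and in each $s^{-1}Us$. Hence the sets $\Delta\setminus W\eta$ and $s^{-1}\Delta\setminus W\eta$ are finite unions of $W$-orbits, and so they are compact. Choose a clopen neighbourhood $A_{0}$ of $\eta$ which avoids them, that is,
\begin{equation}\label{eq:nbhd}
 A_{0}\cap\Delta\subseteq W\eta\quad\text{and}\quad A_{0}\cap s^{-1}\Delta\subseteq W\eta\quad(s\in\Sigma).
\end{equation}
We show that the compact open subgroup $V:=W_{A_{0}}W_{A_{0}^{c}}$ is stable. Note that $V=V_{A_{0}}V_{A_{0}^{c}}$ and $V\eta\subseteq A_{0}\cap\Delta$. For $u\in U$, set $\|u\|:=\lambda(\supp(u)\cap\Delta)$. This function has two properties.
\begin{enumerate}[(a)]
 \item If $v\in V_{A_{0}}$ and $s\in\Sigma$, then $svs^{-1}\in U$ and $\|svs^{-1}\|\le\|v\|$.
 \item There is $\varepsilon>0$ such that every $u\in U$ with $\|u\|<\varepsilon$ lies in $VU_{(\Delta)}$.
\end{enumerate}
For (a), we have $\supp(svs^{-1})\cap\Delta=s(\supp(v)\cap s^{-1}\Delta)\subseteq s(\supp(v)\cap W\eta)$ by \eqref{eq:nbhd}, and \eqref{eq:measure} applies. For (b), each element of the compact set $U\setminus VU_{(\Delta)}$ moves a point of $\Delta$. All nearby elements then move every point of a fixed non-empty open subset of $\Delta$. So $\|\cdot\|$ is bounded away from zero on this compact set.

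Since $\lambda$ has no atoms, there is a partition $\calP$ refining $\{A_{0},A_{0}^{c}\}$ such that $\lambda(A\cap\Delta)<\varepsilon$ for all $A\in\calP$. Let $\xi\in C(V)$, $A\in\calP$ and $v\in V_{A}$. We have to show that $\xi':=v\xi$ lies in $C(V)$. If $A\subseteq A_{0}^{c}$, then $\xi'=\xi$. So assume that $A\subseteq A_{0}$. We prove by induction on word length that for every $h\in H$ there is $v_{h}\in V_{A_{0}}$ with
\begin{displaymath}
 \|v_{h}\|<\varepsilon\quad\text{and}\quad h\xi'=v_{h}h\xi.
\end{displaymath}
For $h=1$, take $v$. Given $v_{h}$ and $s\in\Sigma$, put $u:=sv_{h}s^{-1}$. Then $sh\xi'=u\,sh\xi$, and $\|u\|<\varepsilon$ by (a). By (b), the element $u$ agrees on $\Delta$ with a product $ww'$, where $w\in V_{A_{0}}$ and $w'\in V_{A_{0}^{c}}$. The element $w$ agrees with $u$ on $A_{0}\cap\Delta$ and is trivial outside $A_{0}$, so $\|w\|\le\|u\|<\varepsilon$. Since $\xi\in C(V)$, we have $sh\xi\in V\eta\subseteq A_{0}\cap\Delta$. Hence $sh\xi'=w\,sh\xi$, and we may take $v_{sh}:=w$.

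It follows that $h\xi'\in Vh\xi=V\eta$ for all $h\in H$, as required.
\end{proof}

\begin{theorem}\label{thm:fixed}
Let a t.d.l.c. group $L$ act continuously on a compact totally disconnected space $\Omega$, and let $S\unlhd L$ be a closed subgroup whose action is locally decomposable. Let $H\le L$ be finitely generated and consist of periodic elements. Then $\Res_{S}(H)$ fixes every minimal $H$-set $Y\subseteq\Omega$ pointwise.
\end{theorem}

\begin{proof}
If $Y$ is infinite, combine Proposition \ref{prop:infinite} with Lemma \ref{lem:criterion}. Let $Y$ be finite and $\eta\in Y$. The stabilizer $H_{\eta}$ has finite index in $H$, so it is finitely generated. By Proposition \ref{prop:point} and Lemma \ref{lem:criterion}, the group $\Res_{S}(H_{\eta})$ fixes $\eta$. Every open subgroup of $S$ normalized by $H_{\eta}$ contains one normalized by $H$, namely the intersection of its finitely many $H$-conjugates. Hence $\Res_{S}(H)\le\Res_{S}(H_{\eta})$.
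\end{proof}

\subsection{Simple Normal Subgroups}
To apply Theorem \ref{thm:fixed} to the groups in Theorem \ref{thm:reduction}, we need a space on which all of $L$ acts continuously. The Stone space of $\LD(S)$ need not be one, so we pass to a quotient.

\begin{lemma}\label{lem:space}
Let $L$ be a t.d.l.c. group and let $S\unlhd L$ be a closed subgroup which belongs to $\scrS$ and is locally decomposable. Then $L$ acts continuously on a non-empty compact totally disconnected space on which the action of $S$ is locally decomposable and has no fixed point.
\end{lemma}

\begin{proof}
The group $L$ acts on $\LD(S)$ by conjugation. The elements with open stabilizer in $L$ form an $L$-invariant Boolean subalgebra $\mathcal{A}$, and $L$ acts continuously on its Stone space $\Omega$.

We first show that $\mathcal{A}$ has more than two elements. Let $U=K\times K'$ be a compact open subgroup of $S$ with $K$ and $K'$ closed and infinite. By Theorem \ref{thm:crw}(i), the group $U$ has trivial centre and no non-trivial finite normal subgroup. Choose a proper open subgroup $U'$ of $U$ containing $K$, and an open subgroup $V\le L$ normalizing both $U$ and $U'$. Let $\widetilde{K}$ be the closed subgroup generated by the $V$-conjugates of $K$, and let $\widetilde{K}'$ be the intersection of the $V$-conjugates of $K'$. Finitely many direct decompositions of a centreless group have a common refinement. Therefore
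\begin{displaymath}
 U=\widetilde{K}\cdot\bigcap_{v\in F}vK'v^{-1}
\end{displaymath}
for every non-empty finite set $F\subseteq V$, and compactness gives $U=\widetilde{K}\widetilde{K}'$. The two factors commute, so their intersection is central and hence trivial. As $\widetilde{K}\le U'$, the factor $\widetilde{K}'$ is non-trivial and thus infinite. So $[\widetilde{K}]$ is an element of $\mathcal{A}$ other than the least and the greatest one.

It follows that $\Omega$ has at least two points. The action of $S$ on it is minimal by Theorem \ref{thm:crw}(iii). Hence it has no fixed point, and it is faithful because $S$ is topologically simple. Finally, let $A\subseteq\Omega$ be clopen. Then $A$ and $A^{c}$ correspond to $[J]$ and $[J']$ for some compact open subgroup $J\times J'$ of $S$. Every class below $[J']$ has a representative in $J'$, which $J$ centralizes. So $J\le S_{A}$, and likewise $J'\le S_{A^{c}}$. For every compact open $W\le S$, the group $W_{A}W_{A^{c}}$ thus contains the open subgroup $(W\cap J)(W\cap J')$.
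\end{proof}

\begin{corollary}\label{cor:decomposable}
Let $L$ and $S$ be as in Lemma \ref{lem:space}. Then every finitely generated subgroup $H\le L$ consisting of periodic elements normalizes a proper open subgroup of $S$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:fixed}, the group $\Res_{S}(H)$ fixes a point of the space in Lemma \ref{lem:space}, whereas $S$ does not.
\end{proof}

\section{Actions on CAT(0) Spaces}\label{sec:cat0}

Call an isometric action of a t.d.l.c. group on a proper CAT(0) space \emph{geometric} if it is proper and cocompact and pointwise stabilizers of bounded sets are open. A continuous, proper, cocompact action by automorphisms of a locally finite CAT(0) polyhedral complex is geometric. The first result of this section is a standard convexity argument, see \cite[Chapter II.2]{BH99} for the facts used.

\begin{proposition}\label{prop:cat0}
Let a t.d.l.c. group $L$ act geometrically on a proper CAT(0) space $X$. Then $P_{n}(L)$ is closed for all $n\in\bbN$.
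\end{proposition}

\begin{proof}
We claim that there is $\varepsilon>0$ such that, for every $x\in X$, the elements $g\in L$ with $d(gx,x)<\varepsilon$ have a common fixed point at distance less than $1$ from $x$. It suffices to treat $x$ in a compact set $B$ with $LB=X$. The set $C$ of elements that move some point of $B$ by at most $1$ is compact, so it induces only finitely many maps on $B$. Hence for each $y\in B$ there is $\varepsilon_{y}\in(0,1)$ such that every $g\in C$ with $d(gy,y)<3\varepsilon_{y}$ fixes $y$. Cover $B$ by finitely many of the open balls $B(y,\varepsilon_{y})$. The least of their radii serves as $\varepsilon$.

Fix $o\in X$. Let $(g_{1},\ldots,g_{n})\in P_{n}(L)$ and put $\delta:=\max_{i}d(g_{i}o,o)$. The common fixed set $F$ of the $g_{i}$ is non-empty, closed and convex. Let $p\in F$ be closest to $o$, and suppose that $r:=d(o,p)\ge 1$. The point $x\in[p,o]$ with $d(p,x)=1$ has distance $1$ from $F$. So $d(g_{i}x,x)\ge\varepsilon$ for some $i$, while convexity of the metric gives $d(g_{i}x,x)\le\delta/r$. In all cases, therefore, $r\le\max\{1,\delta/\varepsilon\}$.

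Now let $(g_{1},\ldots,g_{n})\in\overline{P_{n}(L)}$ and define $\delta$ as before. Some tuple in $P_{n}(L)$ agrees with it on the closed ball of radius $\max\{1,\delta/\varepsilon\}$ about $o$. That tuple has a common fixed point in this ball. The $g_{i}$ fix the same point, whose stabilizer is compact.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $L$ be a t.d.l.c. group and $S\unlhd L$ closed and cocompact. Then every geometric action of $S$ on a proper CAT(0) space $X$ extends to a geometric action of an open subgroup of finite index in $L$.
\end{lemma}

\begin{proof}
Choose a closed ball $B$ such that every ball of radius $1$ lies in an $S$-translate of $B$. The set $C:=\{c\in S\mid cB\cap B\neq\emptyset\}$ is compact, and $S_{(B)}$ is open in $S$. So there is a compact open subgroup $V\le L$ with $V\cap S\le S_{(B)}$ and $vcv^{-1}\in cS_{(B)}$ for all $v\in V$ and $c\in C$. For $v\in V$, define $\varphi_{v}:X\to X$ by
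\begin{displaymath}
 \varphi_{v}(gx):=(vgv^{-1})x\qquad(g\in S,\ x\in B).
\end{displaymath}
This is well-defined: if $gx=g'x'$ with $x,x'\in B$, then $c:=g^{-1}g'$ lies in $C$, and so $(vcv^{-1})x'=cx'=x$.

We have $\varphi_{v}\varphi_{v'}=\varphi_{vv'}$ and $\varphi_{v}\circ g=(vgv^{-1})\circ\varphi_{v}$ for $g\in S$. For $v\in V\cap S$, the map $\varphi_{v}$ is the given action of $v$. Hence the action extends to $SV$, which is open and of finite index in $L$. Each $\varphi_{v}$ preserves distances on balls of radius $1$. As $X$ is geodesic, $\varphi_{v}$ and its inverse are $1$-Lipschitz, so $\varphi_{v}$ is an isometry.

The group $V$ fixes $B$ pointwise. Every bounded set is covered by finitely many $S$-translates of $B$, so its pointwise stabilizer in $SV$ is open. The elements $g\in SV$ with $gB\cap B\neq\emptyset$ form the compact set $CV$, so the action is proper.
\end{proof}

\section{Rosendal's Question}\label{sec:main}

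Recall that a t.d.l.c. group is \emph{locally elliptic} if each of its compact subsets lies in a compact subgroup.

\begin{theorem}\label{thm:main}
Let $G$ be a t.d.l.c. group such that every simple factor of $G$ is locally decomposable or acts geometrically on a proper CAT(0) space. Then $P_{n}(G)$ is closed for all $n\in\bbN$, and the closed locally elliptic subgroups of $G$ form a closed subset of the Chabauty space.
\end{theorem}

\begin{proof}
Suppose that some $P_{n}(G)$ is not closed, and let $L$, $S$ and $H$ be as in Theorem \ref{thm:reduction}. By Lemma \ref{lem:basic}, all elements of $H$ are periodic. Since $H$ normalizes no proper open subgroup of $S$, Corollary \ref{cor:decomposable} shows that $S$ is not locally decomposable. So $S$ acts geometrically on a proper CAT(0) space. By Lemma \ref{lem:extend}, so does an open subgroup $L_{0}$ of finite index in $L$. The group $H\cap L_{0}$ is approximately compact in $L_{0}$ by Lemma \ref{lem:basic}, and hence relatively compact by Proposition \ref{prop:cat0}. It has finite index in $H$, so $H$ is relatively compact. This contradicts Theorem \ref{thm:reduction}.

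Now let $J$ be a Chabauty limit of closed locally elliptic subgroups. Every tuple in $J^{n}$ is a limit of tuples in $P_{n}(G)$, so finitely generated subgroups of $J$ are relatively compact. Let $C\subseteq J$ be compact and let $U$ be a compact open subgroup of $J$. Choose a finite symmetric set $F\subseteq J$ with $FU=U(C\cup C^{-1})U$. Then $UF\subseteq FU$, so $\langle F\rangle U$ is a subgroup. It is relatively compact and contains $C$.
\end{proof}

\begin{corollary}
Let $G$ be an elementary group in the sense of Wesolek \cite{Wes15}, or a $p$-adic Lie group. Then $P_{n}(G)$ is closed for all $n\in\bbN$.
\end{corollary}

\begin{proof}
Closed subgroups and quotients of elementary groups are elementary, and no group in $\scrS$ is \cite{Wes15}. So an elementary group has no simple factors.

A simple factor $S$ of a $p$-adic Lie group is a $p$-adic Lie group. By Theorem \ref{thm:crw}(i) it has no abelian open subgroup, so its adjoint representation is non-trivial and hence faithful. A linear, non-discrete, topologically simple $p$-adic Lie group is a simple algebraic group \cite[Proposition 6.5]{CCLTV11}. Thus $S$ acts geometrically on its Bruhat--Tits building.
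\end{proof}

For the following groups no knowledge of the simple factors is needed. The hypothesis holds for a Neretin group acting on the boundary of its tree.

\begin{theorem}\label{thm:branch}
Let a t.d.l.c. group $G$ have a locally decomposable action on a compact totally disconnected space $\Omega$ such that all orbits of open subgroups are open. Then $P_{n}(G)$ is closed for all $n\in\bbN$.
\end{theorem}

\begin{proof}
Suppose that $H\le G$ is approximately compact but not relatively compact. By Lemma \ref{lem:envelope}, it is ample in a compactly generated open subgroup $E$, which is non-compact and has no infinite discrete quotient. Let $M\unlhd E$ be as in Theorem \ref{thm:cm}. As $M$ has no non-trivial discrete quotient, it lies in every open subgroup of finite index in $E$. Hence $M\le\Res_{E}(H)$.

The action of $E$ on $\Omega$ is locally decomposable. By Theorem \ref{thm:fixed}, applied with $L=S=E$, the fixed set $F$ of $M$ contains every minimal $H$-set. Now $F$ is $E$-invariant and therefore open. Its complement is closed and $H$-invariant and contains no minimal $H$-set, so it is empty. Thus $M$ is trivial and $E$ is compact, a contradiction.
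\end{proof}

\begin{remark}
By Theorem \ref{thm:reduction}, Rosendal's question would have a positive answer in general if Corollary \ref{cor:decomposable} held for all $S\in\scrS$. Such an extension would have further consequences. Every $S\in\scrS$ has a finitely generated subgroup $H$ with $S=HU$ for some compact open subgroup $U$. If $H$ normalizes an open subgroup $R$, then $RH$ has finite index and so equals $S$. Thus $R$ is normal, and $R=S$. The extension would therefore show that every group in $\scrS$ has a non-periodic element. By Theorem \ref{thm:willis}, no group in $\scrS$ could then have a dense conjugacy class. Whether one can is another of the problems in \cite{CM18}.
\end{remark}

\end{document}
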